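\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{On the optimality of a construction of D.~de Caen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that de Caen's $\frac29d^2$ equiangular lines in $\mathbb{R}^d$ are asymptotically optimal among the systems which consist of boundedly many regular orbits of an abelian group and have boundedly many distinct Fourier coefficients. Without the second assumption, such systems still miss Gerzon's bound by a constant factor.
\end{abstract}
\maketitle

\section{Introduction and main results}
Lines through the origin of $\mathbb{R}^d$ are equiangular, with common angle $\alpha$, when unit vectors on any two of them have inner product $\pm\alpha$. Let $N(d)$ be the largest size of such a system. Its value is now known for all $d\leq41$; in particular, the bound $N(18)\geq54$ of \cite{SZ} has been superseded by $N(18)=57$, see \cite{DLY1}. The main open problem is the growth of $N(d)$. De Caen's construction \cite{DC} and Gerzon's bound $N(d)\leq d(d+1)/2$ \cite{LS} give
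\[
\frac29\leq\limsup_{d\to\infty}\frac{N(d)}{d^2}\leq\frac12,
\]
and neither constant has been improved. Over $\mathbb{C}$ the corresponding upper bound is asymptotically attained by orbits of cyclic groups, so it is natural to look for better real systems among orbits of abelian groups. We do not determine the limit superior above, but we determine its analogue for a wide class of such constructions.

Following \cite{IJM}, we call a system of $n$ equiangular lines with $\alpha>0$ \emph{$k$-harmonic} if there are vectors $v_1,\dots,v_k$ and a finite abelian group $\Gamma\leq O(d)$ such that the vectors $gv_i$, $g\in\Gamma$, represent each line exactly once. Thus $n=km$, where $m:=|\Gamma|$. We scale the $v_i$ to have squared length $a:=1/\alpha$, and write the character group $\widehat\Gamma$ additively. For $x\in\widehat\Gamma$ let $R(x)$ be the Gram matrix of the components of $v_1,\dots,v_k$ in the $x$-eigenspace of $\mathbb{C}^d$. These $k\times k$ matrices are positive semidefinite, and
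\begin{equation}\label{eq:fourier}
f_{ij}(g):=\langle gv_i,v_j\rangle=\sum_{x}R_{ij}(x)\,x(g),\qquad \sum_x\rank R(x)\leq d.
\end{equation}
We say that the system has \emph{complexity at most $r$} if $k\leq r$ and the function $R$ takes at most $r$ values. For example, the complexity is bounded if $k$ is bounded, the lines span $\mathbb{R}^d$, and the $v_i$ have boundedly many distinct coordinates in an orthonormal eigenbasis of $\Gamma$. This is the usual situation for constructions from difference sets, relative or partial difference sets, and translation schemes with few classes. The group, the angle and the values of $R$ are unrestricted, and may vary with $d$.

\begin{theorem}\label{theorem1}
For fixed $r$, a harmonic system of complexity at most $r$ in $\mathbb{R}^d$ has at most $(2/9+o(1))d^2$ lines. For $r\geq5$ the constant $2/9$ is best possible.
\end{theorem}

With no assumption on $R$ we still obtain a constant smaller than Gerzon's.

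\begin{theorem}\label{theorem2}
For every $k$ there is a $c>0$ such that, for all sufficiently large $d$, a $k$-harmonic system in $\mathbb{R}^d$ has at most $(1/2-c)d^2$ lines.
\end{theorem}

Both upper bounds are proved by contradiction. Throughout, we consider a sequence of $k$-harmonic systems with $k$ fixed, $d\to\infty$, and $n/d^2$ bounded away from zero. By Gerzon's bound $m\asymp d^2$. All limits refer to this sequence, and we pass to subsequences freely. Since $n>2d$, the number $a$ is an odd integer by Neumann's theorem \cite[Theorem~3.4]{LS}, and $a\geq3$. Put
\[
C:=(a^2-1)/m,\qquad U(x):=R(x)/\sqrt{C}.
\]
We have $f_{ij}(g)^2=1$, except that $f_{ii}(1)^2=a^2$. Also $U(-x)=\overline{U(x)}$, as $f_{ij}$ is real. Comparing the Fourier coefficients of $f_{ij}^2$ therefore gives
\begin{equation}\label{eq:main}
\sum_{x+y=z}U(x)\circ U(y)=I\quad(z\neq0),\qquad\quad \sum_x|U_{ij}(x)|^2=C^{-1}+\delta_{ij},
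\end{equation}
where $\circ$ is the entrywise product. Since $|U_{ij}|^2\leq U_{ii}U_{jj}$, the second identity implies
\begin{equation}\label{eq:diag}
\sum_x\bigl(U_{ii}(x)-U_{jj}(x)\bigr)^2\leq2.
\end{equation}

In the next three lemmas $u:=U_{ii}$ for a fixed $i$. This is an even, nonnegative function with at most $d$ points in its support, and its convolution square satisfies $(u*u)(z)=1$ for $z\neq0$.

\begin{lemma}\label{lem:size}
We have $a\asymp\sqrt d$ and $C\asymp1/d$, and the matrices $U(x)$ are uniformly bounded.
\end{lemma}
\begin{proof}
Let $t:=R_{ii}$, so that $\sum t(x)=a$ and $\sum t(x)^2=1+C$. By the Cauchy--Schwarz inequality $a^2\leq d+d(a^2-1)/m$, whence $a^2=O(d)$ and $C=O(1/d)$. Let $\tau=t(x_0)$ be the maximum of $t$. By \eqref{eq:main} we have $\tau t(y)\leq C$ for $y\neq-x_0$, so $\tau(a-\tau)\leq dC=O(a^2/d)$. Eventually $\tau<2\leq 2a/3$, and thus $\tau=O(a/d)$. Finally $1\leq\sum t(x)^2\leq a\tau=O(a^2/d)$. Hence $a\asymp\sqrt d$, $C\asymp1/d$ and $\tau=O(\sqrt C)$. The off-diagonal entries of $U(x)$ are bounded by positive semidefiniteness.
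\end{proof}

\begin{lemma}\label{lem:peel}
Let $u=u'+u''$, where $u',u''\geq0$ have supports $P$ and $T$, and $u'\geq c>0$ on $P$. Let $P_0\subseteq P$ and $0\in Z\subseteq\widehat\Gamma$. If
\[
|T||P_0|>(1+c^{-2})|T|^2+|Z|,
\]
then there are $x\in T$ and $y\in P_0$ such that $z:=x+y\notin Z$ and
\begin{equation}\label{eq:peel}
2u''(x)u'(y)+(u'*u')(z)=1.
\end{equation}
\end{lemma}
\begin{proof}
As $u$ is even, a nonzero character is a difference of two elements of $P$ in at most $c^{-2}$ ways. So at most $c^{-2}|T|^2$ pairs in $T\times P$ share their sum with another such pair. The remaining pairs have distinct sums, so at most $|T|^2+|Z|$ of them have their sum in $(T+T)\cup Z$. Some pair in $T\times P_0$ survives both exclusions, and for it the equation $(u*u)(z)=1$ reads as \eqref{eq:peel}.
\end{proof}

The following lemma is the arithmetic ingredient.

\begin{lemma}\label{lem:arith}
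Suppose that the number of distinct values of $u$ is bounded. Then there is no finite set $W$, independent of the member of the sequence, such that $u(x)\in W$ for all but $o(d)$ characters $x$.
\end{lemma}
\begin{proof}
Assume that $W$ exists. Since $\sum u(x)^2\asymp d$ and $u$ is bounded, $W$ has a positive element. Let $c$ be the least one.

Suppose first that, for infinitely many members, $W$ contains all values of $u$. The numbers
\begin{equation}\label{eq:inverse}
\sqrt C\,u(x)=\frac1m\sum_{g}f_{ii}(g)\overline{x(g)}
\end{equation}
are algebraic, so there is a fixed integer $K\geq1$ such that every $Ku(x)$ is an algebraic integer. By \eqref{eq:fourier} with $g\neq1$, so is $K/\sqrt C$. Its square is rational, and hence
\[
a^2-1\quad\text{divides}\quad K^2m.
\]
Let $x$ be a character of order $e$ in the support of $u$. Taking Galois conjugates in \eqref{eq:inverse} shows that all $\varphi(e)$ generators of $\langle x\rangle$ lie in the support. A nonzero character is the sum of at most $c^{-2}$ ordered pairs from the support, so $\varphi(e)(\varphi(e)-1)\leq c^{-2}e$. Thus $e$ is bounded. The support generates $\widehat\Gamma$ by \eqref{eq:main}, so the prime factors of $m$ are bounded. The same then holds for the prime factors of the consecutive integers $(a-1)/2$ and $(a+1)/2$. By St\o rmer's theorem \cite{ST}, only finitely many pairs of consecutive positive integers have all their prime factors in a given finite set. This contradicts $a\to\infty$.

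In general we may assume that $0\in W$. By the first case, $T:=\{x:u(x)\notin W\}$ is eventually nonempty. Let $u''$ agree with $u$ on $T$ and vanish elsewhere, and let $u':=u-u''$. Then $|T|=o(d)$ and $|P|\asymp d$, so Lemma~\ref{lem:peel} applies with $P_0=P$ and $Z=\{0\}$. The convolution in \eqref{eq:peel} has at most $c^{-2}$ nonzero terms. Hence some value of $u$ outside $W$ lies in a finite set $W'$ depending only on $W$. Replacing $W$ by $W\cup W'$ lowers the number of distinct values outside $W$. After boundedly many steps we are in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
Suppose that the systems in our sequence have complexity at most $r$, and that $n/d^2$ converges to a limit greater than $2/9$.

\smallskip
\emph{Step 1: heavy and light classes.}
Partition the support of $U$ into the classes $D_\beta$ on which it takes a constant value $U_\beta$. We may assume that the number of classes is constant, and that the limits
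\[
p_\beta:=\lim|D_\beta|/d,\qquad U^\infty_\beta:=\lim U_\beta
\]
exist. Call a class \emph{large} if $p_\beta>0$. A large class is \emph{heavy} if $U_\beta^\infty\neq0$, and \emph{light} otherwise. Let $H$ and $L$ be the unions of the heavy and of the light classes. By \eqref{eq:diag}, the diagonal entries of $U^\infty_\beta$ coincide for every large class. So there is a constant $c>0$ such that eventually
\begin{equation}\label{eq:heavy}
U_{ii}(x)\geq c\qquad(x\in H,\ 1\leq i\leq k).
\end{equation}

The \emph{type} of a character $z\neq0$ is the symmetric integer matrix $\nu$ with
\[
\nu_{\beta\gamma}:=|\{(x,y)\in D_\beta\times D_\gamma:x+y=z\}|.
\]
Choose $z\neq0$ uniformly at random, and write $\mathbb{E}$ for the expectation. Since
\[
\mathbb{E}\nu_{\beta\gamma}\leq|D_\beta||D_\gamma|/(m-1)=O(1),
\]
we may assume that the distribution of the type converges to a probability distribution. Call $\nu$ \emph{typical} if its limiting probability is positive. A typical type involves only large classes, and from now on $\beta,\gamma$ range over these. For each typical $\nu$, equation \eqref{eq:main} shows that eventually
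\begin{equation}\label{eq:type}
\sum_{\beta,\gamma}\nu_{\beta\gamma}\,U_\beta\circ U_\gamma=I,\qquad\text{and hence}\qquad\sum_{\beta,\gamma}\nu_{\beta\gamma}\,U^\infty_\beta\circ U^\infty_\gamma=I.
\end{equation}
Our aim is to show that, for each typical $\nu$, both of the matrices
\[
A:=\sum_{\beta,\gamma\text{ heavy}}\nu_{\beta\gamma}\,U_\beta\circ U_\gamma,\qquad B:=\sum_{\beta\text{ heavy},\ \gamma\text{ light}}\nu_{\beta\gamma}\,U_\beta\circ U_\gamma
\]
are eventually nonsingular. This is clear for $A$, which tends to $I$.

\smallskip
\emph{Step 2: linearization.}
Fix $i$ and $j$, possibly equal. Write $u:=U_{ij}$, and let $u_\beta$ and $w_\beta$ be the $(i,j)$ entries of $U_\beta$ and $U_\beta^\infty$. By \eqref{eq:main} and Lemma~\ref{lem:size} we have $\sum p_\beta|w_\beta|^2>0$. So we can write
\[
u_\beta=\lambda w_\beta+\Delta_\beta,\qquad\text{where}\quad\sum_\beta p_\beta\Delta_\beta\overline{w_\beta}=0.
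\]
Here $\lambda\to1$ and $\varepsilon=\varepsilon_{ij}:=\max_\beta|\Delta_\beta|\to0$. We may assume that $\varepsilon$ is either always or never zero. If $i=j$ and $\varepsilon=0$, then \eqref{eq:type} gives $\lambda^2=1$. In that case eventually $u_\beta=w_\beta$ on all large classes, contrary to Lemma~\ref{lem:arith}. Therefore
\begin{equation}\label{eq:positive}
\varepsilon_{ii}>0\qquad(1\leq i\leq k).
\end{equation}

For the rest of this step and in Step 3, suppose that $\varepsilon>0$. We may assume that $\Delta_\beta/\varepsilon\to\theta_\beta$, so that
\begin{equation}\label{eq:orth}
\max_\beta|\theta_\beta|=1,\qquad\sum_\beta p_\beta\theta_\beta\overline{w_\beta}=0.
\end{equation}
For a fixed typical $\nu$, substitution into \eqref{eq:type} gives
\[
\lambda^2\delta_{ij}+2\lambda\sum_{\beta,\gamma}\nu_{\beta\gamma}w_\beta\Delta_\gamma+O(\varepsilon^2)=\delta_{ij}.
\]
It follows that
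\begin{equation}\label{eq:kappa}
\sum_{\beta,\gamma}\nu_{\beta\gamma}w_\beta\theta_\gamma=\kappa_{ij}:=\lim\frac{(1-\lambda^2)\delta_{ij}}{2\lambda\varepsilon}.
\end{equation}
The number $\kappa_{ij}$ does not depend on $\nu$, and it vanishes if $i\neq j$.

\smallskip
\emph{Step 3: $\theta_\beta=0$ for every heavy class.}
Let $\theta$ be the function on $\widehat\Gamma$ equal to $\theta_\beta$ on each large class $D_\beta$, and zero elsewhere. Let $\psi$ agree with $\theta$ on $H$ and vanish elsewhere. Put $X:=u*\theta$ and $Y:=u*\psi$. For a function $\phi$ on $\widehat\Gamma$ write $\widehat\phi(g):=\sum_x\phi(x)x(g)$. Since $\widehat u=f_{ij}/\sqrt C$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\begin{split}
\sum_{z\in\widehat\Gamma}X(z)\overline{(u*\phi)(z)}&=\frac1{mC}\sum_g f_{ij}(g)^2\,\widehat\theta(g)\overline{\widehat\phi(g)}\\
&=\frac1C\sum_x\theta(x)\overline{\phi(x)}+\delta_{ij}\,\widehat\theta(1)\overline{\widehat\phi(1)}.
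\end{split}
\end{equation}
Taking $\phi=\theta$ shows that $\mathbb{E}|X|^2=O(1)$. By \eqref{eq:kappa}, $X\to\kappa_{ij}$ in probability, and consequently $\mathbb{E}|X-\kappa_{ij}|\to0$. On the other hand $|u|\leq(U_{ii}+U_{jj})/2$, and $|\psi|\leq c^{-1}\min(U_{ii},U_{jj})$ by \eqref{eq:heavy}. So \eqref{eq:main} gives $|Y(z)|\leq c^{-1}$ for all $z\neq0$. We conclude that
\begin{equation}\label{eq:cov}
\mathbb{E}(X\overline Y)-\mathbb{E}X\,\overline{\mathbb{E}Y}\to0.
\end{equation}

We now compute this covariance in a second way. By \eqref{eq:orth} we have $X(0)=\sum\theta(x)\overline{u(x)}=o(d)$, while $Y(0)=O(d)$. Thus the term $z=0$ in \eqref{eq:parseval} is $o(m)$ when $\phi=\psi$, and
\[
\mathbb{E}(X\overline Y)=\frac1{mC}\sum_{x\in H}|\theta(x)|^2+\frac{\delta_{ij}}m\,\widehat\theta(1)\overline{\widehat\psi(1)}+o(1).
\]
Moreover
\[
\mathbb{E}X=\frac{\widehat u(1)\widehat\theta(1)}m+o(1),\qquad\mathbb{E}Y=\frac{\widehat u(1)\widehat\psi(1)}m+o(1),\qquad\frac{\widehat u(1)^2}m=\frac{f_{ij}(1)^2}{a^2-1}\to\delta_{ij}.
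\]
As $\widehat\theta(1),\widehat\psi(1)=O(d)$, comparison with \eqref{eq:cov} yields $\sum_{x\in H}|\theta(x)|^2=o(mC)=o(d)$. This proves the claim of Step 3.

\smallskip
\emph{Step 4: $B$ is nonsingular.}
On a light class we have $w_\gamma=0$ and $u_\gamma=\Delta_\gamma$. Step 3, together with \eqref{eq:orth} and \eqref{eq:kappa}, therefore gives
\begin{equation}\label{eq:B}
\max_{\gamma\text{ light}}|u_\gamma|=(1+o(1))\varepsilon_{ij},\qquad B_{ij}=(\kappa_{ij}+o(1))\varepsilon_{ij}.
\end{equation}
In particular light classes exist, by \eqref{eq:positive}. If $\varepsilon_{ij}=0$, then \eqref{eq:B} holds trivially with $\kappa_{ij}:=0$.

For $i=j$ the function $\theta$ is nonnegative and equals $1$ on some light class. Hence $\widehat\theta(1)\asymp d$, and
\[
\kappa_{ii}=\lim\mathbb{E}X=\lim\frac{a\,\widehat\theta(1)}{m\sqrt C}>0.
\]
Since each $U_\gamma$ is positive semidefinite, \eqref{eq:B} shows that $\varepsilon_{ij}\leq(1+o(1))\sqrt{\varepsilon_{ii}\varepsilon_{jj}}$. So the matrix with entries $B_{ij}/\sqrt{\varepsilon_{ii}\varepsilon_{jj}}$ tends to $\operatorname{diag}(\kappa_{11},\dots,\kappa_{kk})$, and $B$ is eventually nonsingular.

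\smallskip
\emph{Step 5: counting dimensions.}
Finitely many typical types carry probability arbitrarily close to $1$. So for all but $o(m)$ characters $z$, both of the matrices
\[
\sum_{\substack{x,y\in H\\x+y=z}}U(x)\circ U(y),\qquad\sum_{\substack{x\in H,\ y\in L\\x+y=z}}U(x)\circ U(y)
\]
have rank $k$. Let $h:=\sum_{x\in H}\rank U(x)$ and $\ell:=\sum_{x\in L}\rank U(x)$, so that $h+\ell\leq d$ by \eqref{eq:fourier}. The rank of an entrywise product is at most the product of the ranks. In the first sum the pairs $(x,y)$ and $(y,x)$ contribute the same matrix. Adding the ranks over $z$, we obtain
\begin{equation}\label{eq:two}
(1-o(1))n\leq\tfrac12(h^2+kd),\qquad(1-o(1))n\leq h\ell.
\end{equation}
If $h\leq2d/3$, then $h^2/2\leq2d^2/9$. Otherwise $h\ell\leq h(d-h)\leq2d^2/9$. Either way we have a contradiction, and the upper bound follows.

\smallskip
\emph{Step 6: sharpness.}
Let $s$ be odd, $q:=2^s$ and $b:=\sqrt{q/2}$. Let $\mathcal{R}$ be the Galois ring of characteristic $4$ and order $q^2$, with trace $\operatorname{Tr}$ and Teichm\"uller set $\mathcal{T}$, where $0\in\mathcal{T}$ and $|\mathcal{T}|=q$. It is standard \cite{HKCSS} that the sum $G(y):=\sum_{x\in\mathcal{T}}\mathrm{i}^{\operatorname{Tr}(xy)}$ vanishes on $2\mathcal{R}\setminus\{0\}$ and has absolute value $\sqrt q$ outside $2\mathcal{R}$. In the latter case $G(y)=b(\pm1\pm\mathrm{i})$, as it is a Gaussian integer of norm $2^s$.

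Regard $\mathbb{C}^{\mathcal{T}}\oplus\mathbb{R}^{\mathcal{R}/2\mathcal{R}}$ as $\mathbb{R}^{3q}$. Let $y\in\mathcal{R}$ act on the first summand by multiplying coordinate $x$ by $\mathrm{i}^{\operatorname{Tr}(xy)}$, and on the second by translation. Put $v_j:=(\mathrm{i}^jb^{-1/2}\mathbf{1},e_0)$ for $j=1,2$, where $\mathbf{1}$ is the all-one vector and $e_0$ is the standard basis vector of the zero coset. Then
\[
f_{jl}(y)=b^{-1}\operatorname{Re}\bigl(\mathrm{i}^{j-l}G(y)\bigr)+1_{2\mathcal{R}}(y).
\]
This equals $2b+1$ if $j=l$ and $y=0$, and $\pm1$ otherwise. So we have $2q^2=\frac29(3q)^2$ equiangular lines. Identifying $\mathcal{R}$ with its character group through the trace, we find
\[
R_{jl}(x)=\frac{\mathrm{i}^{j-l}1_{\mathcal{T}}(x)+\mathrm{i}^{l-j}1_{\mathcal{T}}(-x)}{2b}+\frac{1_{2\mathcal{R}}(x)}{q}.
\]
Any two of the sets $\mathcal{T}$, $-\mathcal{T}$, $2\mathcal{R}$ meet only in $0$, so $R$ takes at most five values.
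\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
Suppose that $n=(1/2-o(1))d^2$ along our sequence. By the spectral theorem we can write $U(x)=\sum_{p:\,x_p=x}b_pb_p^*$. Here $p$ runs over at most $d$ indices, each with a label $x_p\in\widehat\Gamma$, and vectors $b_p\in\mathbb{C}^k$ with the same label are orthogonal. Let $Z$ consist of $0$ and the characters $2x_p$, so that $|Z|\leq d+1$. For $z\notin Z$, equation \eqref{eq:main} becomes a sum over unordered pairs:
\begin{equation}\label{eq:pairs}
\sum_{\{p,q\}:\,x_p+x_q=z}2\,(b_p\circ b_q)(b_p\circ b_q)^*=I.
\end{equation}
Each such sum has at least $k$ terms, and $k(m-|Z|)=(1/2-o(1))d^2$. So there are $(1-o(1))d$ indices, and all but $o(d^2)$ pairs occur in a sum with exactly $k$ terms. Call these pairs \emph{tight}.

In a sum with $k$ terms the vectors $\sqrt2\,b_p\circ b_q$ form an orthonormal basis. Hence a tight pair satisfies $\langle\pi_p,\pi_q\rangle=1$, where
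\[
\pi_p:=\sqrt2\,\bigl(|b_p(1)|^2,\dots,|b_p(k)|^2\bigr)\in\mathbb{R}^k.
\]
No $k+2$ indices with $\|\pi_p\|\neq1$ are pairwise tight. Indeed, their Gram matrix would be the all-one matrix plus a nonsingular diagonal matrix, and would have rank at least $k+1$. By Tur\'an's theorem there are therefore only $o(d)$ indices with $\|\pi_p\|\neq1$. Among the other indices, a tight pair has $\pi_p=\pi_q$. So all but $o(d)$ indices have the same vector $\pi_p$; call them \emph{regular}. Some sum \eqref{eq:pairs} consists of exactly $k$ pairs of regular indices, and its diagonal shows that
\[
|b_p(i)|^2=w:=1/\sqrt{2k}\qquad(p\text{ regular},\ 1\leq i\leq k).
\]
By \eqref{eq:main} and the Cauchy--Schwarz inequality,
\[
\sum_{p\neq q,\ x_p=x_q}\|b_p\|^2\|b_q\|^2=\sum_x\Bigl((\tr U(x))^2-\tr\bigl(U(x)^2\bigr)\Bigr)\leq k(k-1).
\]
So only boundedly many regular indices share a label with another regular index. It follows that $u:=U_{11}$ equals $w$ on a set $P_0$ of size $(1-o(1))d$.

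Let $T:=\{x:u(x)\notin w\mathbb{Z}\}$, so that $|T|=o(d)$. Let $u''$ agree with $u$ on $T$ and vanish elsewhere, and let $u':=u-u''$. If $|T|\geq2$ and $d$ is large, then Lemma~\ref{lem:peel} applies. Since $z\notin Z$, the convolution in \eqref{eq:peel} is an even multiple of $w^2$, and so is $1=2kw^2$. This forces $u''(x)\in w\mathbb{Z}$, which is absurd. Hence $|T|\leq1$. As $u$ is bounded, it takes values in a fixed finite set at all but at most one character. This contradicts Lemma~\ref{lem:arith}.
\end{proof}

Step 6 is not new: it is de Caen's construction \cite{DC}, in the form with mutually unbiased bases given in \cite{GKMS}, combined with the $\mathbb{Z}_4$-linear description of the Kerdock code \cite{HKCSS}. Our contribution is the two upper bounds. The closest earlier work is that of Kodalen \cite{KOD}, who extended de Caen's construction to linked systems of symmetric designs, and that of Djaljapayan, Liao and Yu \cite{DLY2}. The latter show that when Gerzon's bound is not attained it is missed by an amount at least linear in $d$, and they obtain proportional gaps under additional congruence or covering hypotheses. The description of harmonic systems by the matrices $R(x)$ can be found in \cite{IJM}. The divisibility and Galois arguments in Lemma~\ref{lem:arith} are modelled on standard ones for partial difference sets \cite{MA}.

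\begin{remark}
The inequalities \eqref{eq:two} have a geometric meaning. De Caen spends a third of the dimensions on a small correction, which moves the orthogonal pairs within each basis to the common angle. The proof shows that such a correction cannot be avoided. The eigenvalues of the Gram matrix are those of the matrices $mR(x)$. So in any sequence of bounded complexity with $n\asymp d^2$, the light classes supply at least $(1-o(1))n/d$ nonzero eigenvalues of size $o(d^{3/2})$, whereas the mean nonzero eigenvalue has order $d^{3/2}$.
\end{remark}

We end with one consequence and two comments on the hypotheses.

First, suppose that $\alpha>0$, that an abelian subgroup of $O(d)$ is transitive on the lines, and that their Seidel matrix has at most $r$ distinct eigenvalues. Then $n\leq(2/9+o(1))d^2$. To see this, restrict the group to the span of the lines and adjoin $-I$. The stabilizer of a line is then $\{\pm I\}$. No element $g$ satisfies $g^2=-I$, since $gv_1$ would be orthogonal to $v_1$. So $\{\pm I\}$ has a complement $\Gamma$, and the system is $1$-harmonic. Its Seidel eigenvalues are the numbers $nR(x)-a$, and Theorem~\ref{theorem1} applies.

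Secondly, both theorems need the lines to be real and exactly equiangular. Singer difference sets give $d^2-d+1$ equiangular lines in $\mathbb{C}^d$ whenever $d-1$ is a prime power, with $k=1$ and $R$ two-valued \cite{KON}. Deleting the second summand in Step 6 leaves $d^2/2$ lines in $\mathbb{R}^d$, $d=2q$, with the same symmetry, and all but a proportion $O(1/d)$ of their pairs have a common angle.

Finally, our results give no new bound on $N(d)$ itself. We do not know whether the assumption on the values of $R$ can be removed from Theorem~\ref{theorem1}, or whether $2/9$ can be exceeded by systems without abelian symmetry.

\end{document}
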